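\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.06in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{g}_\hbar}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\newcommand{\be}{\mathbf{e}}

\title{Obstructions to the Quantization of $(-1)$-Shifted Derived Poisson Manifolds}
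\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(-1)$-shifted derived Poisson manifold is known to be quantizable when its second Poisson cohomology vanishes. We replace this hypothesis by a spectral one. Given a conformal symmetry $Z$ with factor $c$, subject to a mild condition on the first cohomology, only the eigenvalues $-c,-3c,-5c,\dots$ of $Z$ on the second cohomology can obstruct quantization. The known theorem is the case $Z=0$. We also prove that quantizability is decided at a finite order whenever the first cohomology is finite dimensional. Finally, we embed the deformation theory of representations of countable groups into the quantization problem. It follows that the modular class is not the only obstruction, that failure can occur at any prescribed order, that quantizability to every order does not imply quantizability, and that the self-adjointness condition changes the answer.
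\end{abstract}

\maketitle

\section*{Introduction}

Homotopy Schouten algebras, studied by Khudaverdian and Voronov \cite{KV}, are commutative algebras with a tower of odd brackets. In the smooth $\ZZ$-graded setting the underlying spaces are the $(-1)$-shifted derived Poisson manifolds \cite{BCSX}. Such a space $(\cM,Q,\Pi)$ is described by a degree one series of symmetric contravariant tensors
\[
\Theta=Q+\Pi\in\Gamma(\hat ST_\cM),\qquad \{\Theta,\Theta\}=0 .
\]
The differential $\{\Theta,-\}$ defines its Poisson cohomology $\cH^\bullet$.

Building on Kravchenko \cite{Kr}, Behrend, Peddie and Xu \cite{BPX} defined a quantization to be a self-adjoint square-zero operator $\Delta=\sum\hbar^j\Delta_j$ on half-densities with symbol $\Theta$. Constructing $\Delta$ order by order in $\hbar^2$ produces a class in $\cH^2$ at each step, and their main theorem states that $\cH^2=0$ implies quantizability. The first of these classes, the modular class, is canonical, while the later ones depend on choices. If $\Theta$ is purely quadratic, the modular class is the only obstruction, by a theorem of Khudaverdian and Peddie \cite{KP}. In this paper we ask how far the hypothesis $\cH^2=0$ can be weakened, and whether the modular class could replace it altogether.

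Our first result uses a \emph{conformal symmetry with factor $c$}. This is a vector field $Z$ on $T^\vee_\cM$ that rescales both the symplectic form and $\Theta$ by a constant $c$. It acts on $\cH^\bullet$. We call it \emph{tame} if its action on $\cH^1$ satisfies a Fitting-type condition (Definition \ref{def:tame}). This holds, for instance, if $\dim\cH^1<\infty$, if $Z$ comes from a grading, or if $Z=0$.

\begin{introthm}[Theorem \ref{thm:main}]
Let $(\cM,Q,\Pi)$ be a $(-1)$-shifted derived Poisson manifold with a tame conformal symmetry $Z$ of factor $c$. Suppose that none of $-3c,-5c,-7c,\dots$ is an eigenvalue of $Z$ on $\cH^2$. Then $(\cM,Q,\Pi)$ is quantizable if and only if its modular class vanishes. If $-c$ is not an eigenvalue either, then it is quantizable.
\end{introthm}

For $Z=0$ and $c=0$ the hypothesis reads $\cH^2=0$, so this case is the main theorem of \cite{BPX}. For $c\neq0$ the space $\cH^2$ may be arbitrarily large. Other choices of $Z$ give the theorem of \cite{KP} and the quantizability of linear structures \cite[Theorem B]{BPX}, as two members of one family (Corollary \ref{cor:weights}). Theorem A also gives quantizability whenever $\cH^1$ and $\cH^2$ consist of de Rham classes (Corollary \ref{cor:dR}).

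The proof lifts $Z$ to a derivation involving $\hbar\p_\hbar$, and looks for a quantization that is invariant up to homotopy. Invariance forces the $k$-th obstruction into the kernel of $Z+(2k-1)c$. Resonances in $\cH^1$ can prevent invariance, and we absorb them with an auxiliary variable that plays the part of $\log\hbar$.

Our second result is a necessary and sufficient condition that requires no symmetry.

\begin{introthm}[Theorem \ref{thm:finite}]
If $\cH^1$ is finite dimensional, there is an integer $N$ such that $(\cM,Q,\Pi)$ is quantizable if and only if it is quantizable to order $N$.
\end{introthm}

Here every structure is quantizable to order $1$, and quantizability to order $2$ means that the modular class vanishes. The ideal statement would be Theorem B with $N=2$ and no hypothesis. Failing that, one would hope that quantizability to all orders suffices. Both statements are false, already for dg Poisson manifolds, where $\Pi$ is quadratic. Call a structure \emph{weakly quantizable} if it has a quantization that is not required to be self-adjoint.

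\begin{introthm}[Theorems \ref{thm:orders} and \ref{thm:phantom}]\leavevmode
\begin{enumerate}
\item For each $k\geq1$ there is a $(-1)$-shifted dg Poisson manifold with compact body that is quantizable to order $k$ but not to order $k+1$. It can be chosen to be weakly quantizable, and it can be chosen not to be.
\item There is a $(-1)$-shifted dg Poisson manifold that is quantizable to every order but is not quantizable.
\end{enumerate}
\end{introthm}

Thus the integer $N$ in Theorem B is unbounded, and the hypothesis on $\cH^1$ cannot be removed. Part (1) also bears on the question, raised in \cite{BPX}, of what happens without self-adjointness: more structures become quantizable, but no fixed finite order of the self-adjoint problem guarantees a solution. The examples come from Theorem \ref{thm:flat}. It attaches a dg Poisson manifold to any first-order deformation of a trivial flat connection, and shows that quantizing the former is equivalent to extending the latter.

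Several ideas used here are borrowed. The proof of Theorem A is modelled on the use of Liouville vector fields and $\hbar\p_\hbar$ by De Wilde and Lecomte \cite{DWL} to remove a cohomological hypothesis from the existence theorem for star products; see also \cite{WX}. Pridham \cite{Pr} used differentiation in $\hbar$ to quantize all \emph{non-degenerate} $(-1)$-shifted Poisson structures, even on derived stacks. Theorem A does not assume non-degeneracy, and it does not contain his theorem. Theorem B adapts an argument of Wavrik \cite{Wa} on deformations of complex structures. Our examples multiply a vector field by the nilpotent symbol $\xi\p_\xi$, as does the example with non-zero modular class in \cite{KP,BPX}. In the BRST literature, the analogue of the modular class appears in \cite{LS} and the criterion $\cH^2=0$ in \cite{ES}. The possibility of obstructions beyond the modular class is noted in \cite{BPX}, without an example. For constructions of $\mathrm{BV}_\infty$-operators in particular geometric situations, see \cite{Sh,Me}.

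\subsection*{Notation}
Graded manifolds are real and finite dimensional, with the conventions of \cite{BPX}. In particular, functions are formal series in the coordinates transverse to the body. Commutators are graded, and a superscript on a graded space denotes the degree. We write $t=\hbar^2$ throughout.

\section{$(-1)$-Shifted Derived Poisson Manifolds and $\mathrm{BV}_\infty$-operators}

\subsection{Poisson cohomology}

Let $\g=\prod_{j\geq0}\Gamma(S^jT_\cM)$, with the degree zero Poisson bracket that extends the commutator of vector fields and their action on functions. Sections of $S^jT_\cM$ have \emph{weight} $j$, and $\cE$ is the operator that multiplies them by $j$. Then $\cE$ is a derivation of the product and $\cE-1$ is a derivation of the bracket.

A \emph{$(-1)$-shifted derived Poisson structure} is an element $\Theta=\sum_{j\geq1}\Pi_j\in\g^1$, with $\Pi_j$ of weight $j$, such that $\{\Theta,\Theta\}=0$. One writes $Q=\Pi_1$ and $\Pi=\Theta-Q$. The structure is \emph{dg Poisson} if $\Pi=\Pi_2$. Its Poisson cohomology $\cH^\bullet$ is the cohomology of $d_\Pi=\{\Theta,-\}$ on $\g$.

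\subsection{Self-adjoint operators on half-densities}

A differential operator $P$ on Berezinian half-densities has a formal adjoint $P^+$, and $(PP')^+=(-1)^{|P||P'|}P'^+P^+$. Functions are self-adjoint. The Lie derivative along a vector field $X$ is anti-self-adjoint, and in coordinates it is $\cL_X=X+\frac12\operatorname{div}X$.

Let $\gh$ be the space of series $\Delta=\sum_{j\geq0}\hbar^j\Delta_j$ in which $\Delta_j$ has order at most $j$ and $\Delta_j^+=(-1)^j\Delta_j$. Let $\sigma_j$ be the principal symbol in order $j$, and set
\[
[\Delta,\Delta']_\hbar=\hbar^{-1}[\Delta,\Delta'],\qquad \phi(\Delta)=\sum_j\sigma_j(\Delta_j).
\]

\begin{proposition}[{\cite[Sections 2 and 3]{BPX}}]\label{prop:BPX}
The space $\gh$ is a graded Lie algebra under $[-,-]_\hbar$. The map $\phi:\gh\to\g$ is a surjective morphism of graded Lie algebras with kernel $t\gh$.
\end{proposition}

Fix a degree preserving linear section $X\mapsto\hat X$ of $\phi$. Since $\gh$ is $t$-adically complete and has no $t$-torsion, this section identifies $\gh$ with $\g[[t]]$ as an $\RR[[t]]$-module.

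\subsection{Quantization to finite order}

A \emph{lift} of $\Theta$ is an element $\Delta\in\gh^1$ with $\phi(\Delta)=\Theta$. Every lift has $\Delta_0=0$ and $\Delta_1=\cL_Q$, and its coefficient $\Delta_2$ is unique up to a function of degree one. Put
\[
R(\Delta)=\tfrac12[\Delta,\Delta]_\hbar=\hbar^{-1}\Delta^2 .
\]

\begin{definition}
A lift $\Delta$ is a \emph{quantization to order $k$} if $R(\Delta)\in t^k\gh$, and a \emph{quantization} if $R(\Delta)=0$. A \emph{weak quantization} is a square-zero series $\sum\hbar^j\Delta_j$ of degree one in which $\Delta_0=0$, each $\Delta_j$ has order at most $j$, and $\sigma_j(\Delta_j)=\Pi_j$.
\end{definition}

Quantizations in this sense are those of \cite{BPX}, except that we accept $\Delta=0$ when $\Theta=0$. Every lift is a quantization to order $1$.

Let $\Delta$ be a quantization to order $k$, and set $S=\phi(t^{-k}R(\Delta))$. The Jacobi identity $[\Delta,R(\Delta)]_\hbar=0$ gives $d_\Pi S=0$. For $X\in\g^1$ we have
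\begin{equation}\label{eq:change}
R(\Delta-t^k\hat X)=R(\Delta)-t^k[\Delta,\hat X]_\hbar+\tfrac12t^{2k}[\hat X,\hat X]_\hbar ,
\end{equation}
so this change replaces $S$ by $S-d_\Pi X$. Hence $\Delta$ agrees modulo $t^k$ with a quantization to order $k+1$ exactly when $[S]\in\cH^2$ vanishes. For $k=1$ the class $[S]$ does not depend on the lift. It is the \emph{modular class}, and it vanishes if and only if there is a quantization to order $2$.

\section{Quantization in the Presence of a Conformal Symmetry}

\subsection{Conformal symmetries}

A closed one-form $\alpha$ of degree zero on $\cM$ is locally $df$, with $f$ of degree zero and unique up to a constant. The operators $\{f,-\}$ on $\g$ and $[f,-]_\hbar$ on $\gh$ therefore glue. We denote the results by $\{\alpha,-\}$ and $[\alpha,-]_\hbar$.

\begin{definition}
A \emph{conformal symmetry with factor $c\in\RR$} is an operator on $\g$ of the form
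\[
Z=c\,\cE+\{\alpha,-\}+\{Y,-\},
\]
with $\alpha$ as above and $Y\in\g^0$, such that $Z\Theta=c\,\Theta$. For $k\geq1$ we write $Z_k=Z+(2k-1)c$.
\end{definition}

The operator $Z-c$ is a derivation of the bracket and annihilates $\Theta$. Hence $Z$ commutes with $d_\Pi$ and acts on $\cH^\bullet$.

\begin{definition}\label{def:tame}
A conformal symmetry is \emph{tame} if, for every $k\geq1$, each class in $\cH^1$ is the sum of a class in $Z_k\cH^1$ and a class annihilated by a power of $Z_k$.
\end{definition}

By Fitting's lemma, $Z$ is tame if it acts locally finitely on $\cH^1$. It is also tame if $\cH^1$ is a product of eigenspaces of $Z$, since $Z_k$ then vanishes on at most one factor and is invertible on the product of the others.

\begin{lemma}\label{lem:lift}
There is a degree zero derivation $\hat Z$ of $\gh$ such that $\phi\hat Z=(Z-c)\phi$ and $\hat Z(t^k\Phi)=t^k(\hat Z+2kc)\Phi$ for all $\Phi\in\gh$.
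\end{lemma}

\begin{proof}
The operator $\hbar\p_\hbar$ preserves $\gh$ and satisfies $\phi\circ\hbar\p_\hbar=\cE\phi$. Because of the factor $\hbar^{-1}$ in the bracket, $\hbar\p_\hbar-1$ is a derivation of $[-,-]_\hbar$. Take $\hat Z=c(\hbar\p_\hbar-1)+[\alpha,-]_\hbar+[\hat Y,-]_\hbar$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $A$ be an endomorphism of a real vector space $V$, and let $V_0=\bigcup_m\ker A^m$. Consider $\p_\tau+A$ on the polynomials $V[\tau]$.
\begin{enumerate}
\item If $A$ is injective, so is $\p_\tau+A$.
\item If $V=AV+V_0$, then $\p_\tau+A$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The leading coefficient of an element of the kernel lies in $\ker A$.

(2) The map induced by $A$ on $V/V_0$ is bijective. So $\p_\tau+A$ has the inverse $\sum_j(-\p_\tau)^jA^{-j-1}$ on $(V/V_0)[\tau]$. On $V_0[\tau]$ it has the right inverse $\sum_j(-A)^jI^{j+1}$, where $I=\int_0^\tau$. Both sums are finite on each element.
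\end{proof}

\subsection{Obstruction classes}

\begin{theorem}\label{thm:main}
Let $Z$ be a tame conformal symmetry of $(\cM,Q,\Pi)$ with factor $c$. Suppose that $Z_k$ is injective on $\cH^2$ for every $k\geq2$. Then $(\cM,Q,\Pi)$ is quantizable if and only if its modular class vanishes. The modular class lies in the kernel of $Z_1$, so it vanishes if $Z_1$ is injective on $\cH^2$ as well.
\end{theorem}

Adjoin a polynomial variable $\tau$ of degree zero, and extend all operations $\tau$-linearly. For $W\in t\gh^0[\tau]$ consider the derivation
\[
D_W=\p_\tau+\hat Z+[W,-]_\hbar
\]
of $\gh[\tau]$. Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:graded}
\phi\big(t^{-k}D_W(t^k\Phi)\big)=(\p_\tau+Z_k)\phi(\Phi),\qquad \Phi\in\gh[\tau].
\end{equation}
Let $\Delta\in\gh^1[\tau]$ satisfy $\phi(\Delta)=\Theta$. Call the pair $(\Delta,W)$ \emph{$k$-admissible} if $R(\Delta)$ and $D_W\Delta$ both lie in $t^k\gh[\tau]$. In that case put
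\[
S=\phi\big(t^{-k}R(\Delta)\big)\in\g^2[\tau],\qquad U=\phi\big(t^{-k}D_W\Delta\big)\in\g^1[\tau].
\]
The pair is $(k+1)$-admissible exactly when $S=0$ and $U=0$.

\begin{lemma}\label{lem:step}
Let $(\Delta,W)$ be $k$-admissible.
\begin{enumerate}
\item We have $d_\Pi S=0$ and $(\p_\tau+Z_k)S=d_\Pi U$.
\item For $X\in\g^1[\tau]$ and $y\in\g^0[\tau]$, the pair $(\Delta-t^k\hat X,\,W+t^k\hat y)$ is $k$-admissible, and its associated elements are
\[
S-d_\Pi X\qquad\text{and}\qquad U-(\p_\tau+Z_k)X-d_\Pi y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equation follows from the Jacobi identity. Since $D_W$ is a derivation and the bracket is symmetric on odd elements,
\[
D_WR(\Delta)=[\Delta,D_W\Delta]_\hbar .
\]
Divide by $t^k$, apply $\phi$, and use \eqref{eq:graded}.

(2) The first formula follows from \eqref{eq:change}. For the second, expand
\[
D_{W+t^k\hat y}(\Delta-t^k\hat X)=D_W\Delta-D_W(t^k\hat X)+t^k[\hat y,\Delta]_\hbar-t^{2k}[\hat y,\hat X]_\hbar ,
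\]
and use \eqref{eq:graded} together with $\{y,\Theta\}=-d_\Pi y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $(\hat\Theta,0)$ is $1$-admissible, because $(Z-c)\Theta=0$. Its cocycle $S$ is independent of $\tau$ and represents the modular class. Lemma \ref{lem:step}(1) shows that $Z_1$ annihilates this class. The class certainly vanishes if a quantization exists.

Conversely, assume that the modular class vanishes. Start from $(\hat\Theta,0)$, and suppose that a $k$-admissible pair has been constructed. We claim that $[S]=0$ in $\cH^2[\tau]$. For $k=1$ this is the assumption. For $k\geq2$, Lemma \ref{lem:step}(1) gives $(\p_\tau+Z_k)[S]=0$, and Lemma \ref{lem:ode}(1) applies.

By Lemma \ref{lem:step}(2) we may therefore arrange that $S=0$. Then $U$ is a cocycle, by Lemma \ref{lem:step}(1). Tameness and Lemma \ref{lem:ode}(2), applied to $V=\cH^1$, give
\[
U=(\p_\tau+Z_k)X+d_\Pi y
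\]
for some $X\in\g^1[\tau]$ with $d_\Pi X=0$ and some $y\in\g^0[\tau]$. Modifying the pair by $X$ and $y$ makes $U$ zero and keeps $S$ zero. The result is $(k+1)$-admissible, and $\Delta$ has changed only by a multiple of $t^k$.

Now set $\tau=0$. We obtain quantizations to every order $k$, each congruent to the next modulo $t^k$. Their $t$-adic limit is a quantization.
\end{proof}

\subsection{Homogeneous structures and de Rham classes}

Call a degree zero vector field $\be$ on $\cM$ \emph{diagonal} if it has the form $\sum_aw_ax^a\p_a$ in the charts of some atlas. We require the real numbers $w_a$ to lie in a fixed finite set and to vanish for the coordinates of the body. Put $\cN=\cE+\cL_\be$, acting on $\g$. The coordinate $x^a$ has $\cN$-eigenvalue $w_a$, and $\p_a$ has eigenvalue $1-w_a$. Decomposing formal series into monomials exhibits each $\g^i$ as the product of the eigenspaces of $\cN$.

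Suppose that, for some $\nu\in\RR$,
\begin{equation}\label{eq:homog}
\cL_\be\Pi_j=(\nu-j)\Pi_j\qquad\text{for all }j\geq1 .
\end{equation}
Then $d_\Pi$ raises eigenvalues by $\nu-1$. Hence $\cH^i=\prod_\lambda\cH^i_\lambda$, where $\lambda$ denotes the eigenvalue of $\cN$.

\begin{corollary}\label{cor:weights}
Assume \eqref{eq:homog}. The modular class lies in $\cH^2_{2\nu-3}$, and it is the only obstruction to quantization if $\cH^2_\lambda=0$ for $\lambda=2\nu-5,\,2\nu-7,\dots$. In particular, if all $w_a$ lie in $[0,1]$, then:
\begin{enumerate}
\item for $\nu<3/2$ the structure is quantizable;
\item for $\nu<5/2$ it is quantizable if and only if its modular class vanishes.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathbf d$ be the vector field that measures the degree. Then $Z=\cN-(\nu-1)\cL_{\mathbf d}$ is a conformal symmetry with factor $1$. It is tame, because $\cH^1$ is a product of its eigenspaces. The operator $Z_k$ acts on $\cH^2_\lambda$ by the scalar $\lambda-(2\nu-1-2k)$, so Theorem \ref{thm:main} gives the first statement. If all $w_a$ lie in $[0,1]$, only eigenvalues $\lambda\geq0$ occur.
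\end{proof}

For the linear structure of an $L_\infty$-algebroid, take $\be$ to be the fibrewise Euler field and $\nu=1$. Then (1) is the existence assertion of \cite[Theorem B]{BPX}. For $\Theta=\Pi_2$, take $\be=0$ and $\nu=2$. Then (2) is the theorem of \cite{KP}. More generally, $\Theta=\Pi_j$ is quantizable as soon as $\cH^2$ vanishes in the weights $1,3,\dots,2j-3$.

The next application assumes no grading. Give the differential forms $\Omega(\cM)$ their total degree, and let $\mu:(\Omega(\cM),d)\to(\g,d_\Pi)$ be the morphism of dg algebras with $\mu(f)=f$ and $\mu(df)=d_\Pi f$ for functions $f$. We call the classes of images of closed forms \emph{de Rham classes}. Since $\cE-1$ is a derivation of the bracket,
\[
\Theta'=(\cE-1)\Theta=\sum_j(j-1)\Pi_j
\]
is a cocycle of degree one.

\begin{corollary}\label{cor:dR}
Suppose that $[\Theta']$ and all classes in $\cH^2$ are de Rham classes, and that the de Rham classes have finite codimension in $\cH^1$. Then $(\cM,Q,\Pi)$ is quantizable. This applies whenever $\cH^1$ and $\cH^2$ consist of de Rham classes.
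\end{corollary}

\begin{proof}
Closed forms of non-zero internal degree are exact, by Cartan's formula for $\mathbf d$. So we can write $\Theta'=\mu(\alpha)+d_\Pi Y$, with $\alpha$ a closed one-form of degree zero and $Y\in\g^0$. The operator $Z=\cE+\{\alpha,-\}+\{Y,-\}$ satisfies $Z\Theta=\cE\Theta-\Theta'=\Theta$. It is thus a conformal symmetry with factor $1$.

Let $\iota:\Omega(\cM)\to\g$ be the derivation along $\mu$ of degree $-1$ with $\iota(f)=0$ and $\iota(df)=Zf$. Both $Z\mu$ and $d_\Pi\iota+\iota d$ are derivations along $\mu$ that commute with the differentials. They agree on functions, so they are equal. Hence $Z$ annihilates every de Rham class. It follows that $Z$ is locally finite on $\cH^1$, and that $Z_k$ acts on $\cH^2$ by the scalar $2k-1\neq0$. Theorem \ref{thm:main} applies.
\end{proof}

\subsection{An obstruction for each eigenvalue}

Each eigenvalue in Theorem \ref{thm:main} can carry an obstruction that no choice at earlier orders removes.

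\begin{proposition}\label{prop:cube}
For every $k\geq1$ there is a $(-1)$-shifted derived Poisson structure on a graded vector space, with a tame conformal symmetry $Z$ of factor $1$, that is quantizable to order $k$ but not to order $k+1$. It has a quantization to order $k$ whose obstruction class is an eigenvector of $Z$ with eigenvalue $1-2k$.
\end{proposition}

\begin{proof}
Put $r=2k-1$ and fix an integer $D>3^{r+1}$. Take coordinates $\xi_1,\dots,\xi_r$ with $|\xi_i|=3^i$, and $\eta_0,\eta_1,\eta_2$ with $|\eta_a|=D+a$. We identify half-densities with functions using the coordinate density. Let
\[
e_i=2\xi_i\p_{\xi_i},\qquad X_1=\eta_1\p_{\eta_0},\qquad X_2=\eta_2\p_{\eta_1},\qquad X_3=[X_1,X_2]=\eta_2\p_{\eta_0}.
\]
The $X_a$ are divergence free, and $X_1^2=X_2^2=0$. The operators $\epsilon_i=\cL_{e_i}=e_i-1$ are anti-self-adjoint involutions that commute with each other and with the $X_a$. In $\g$ we have $e_i\odot e_i=0$. Therefore
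\[
\Theta=(e_1+\dots+e_r)\odot X_1+e_1\odot\dots\odot e_r\odot X_2
\]
satisfies $\{\Theta,\Theta\}=0$. Condition \eqref{eq:homog} holds with $\nu=1$ and $\be=-\eta_1\p_{\eta_1}-(r+1)\eta_2\p_{\eta_2}$. The resulting symmetry $Z=\cN$ satisfies $ZX_3=(1-2k)X_3$.

Since $r$ is odd, $F=\epsilon_1+\dots+\epsilon_r$ is invertible. Its inverse is an odd multilinear polynomial in the $\epsilon_i$, in which $\epsilon_1\cdots\epsilon_r$ has the coefficient
\[
\kappa=2^{-r}\sum_{j=0}^r\binom rj\frac{(-1)^j}{r-2j}.
\]
This is non-zero, by the identity $\sum_j\binom rj\frac{(-1)^j}{x+j}=\frac{r!}{x(x+1)\cdots(x+r)}$ at $x=-r/2$. So $\hbar^2FX_1+\kappa^{-1}\hbar^{r+1}F^{-1}X_2$ is a lift of $\Theta$. Its square is $\kappa^{-1}\hbar^{2k+2}X_3$. It is thus a quantization to order $k$, with obstruction class $\kappa^{-1}[X_3]$.

Now let $\Delta$ be any lift. Write $\xi^I$ for the monomials in the $\xi_i$. By the choice of degrees,
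\[
\Delta(\xi^I)=0,\qquad \Delta(\eta_0\xi^I)=a_I\,\eta_1\xi^I,\qquad \Delta(\eta_1\xi^I)=b_I\,\eta_2\xi^I
\]
for some $a_I,b_I\in\RR[[\hbar]]$. There are no functions of degree one, so $\Delta_2$ is the same for all lifts. Consequently $a_I$ is $\hbar^2$ times a unit.

If $\Delta$ were a quantization to order $k+1$, then $\hbar^{2k+3}=\hbar^{r+4}$ would divide every $a_Ib_I$. Then $\hbar^{r+2}$ would divide every $b_I$, so $\Delta_{r+1}$ would annihilate all $\xi^I$ and all $\eta_1\xi^I$. This would give
\[
[\cdots[[\Delta_{r+1},\eta_1],\xi_1],\dots,\xi_r](1)=0 .
\]
But the left side depends only on the symbol $\Pi_{r+1}$, and equals $\pm2^r\xi_1\cdots\xi_r\eta_2$. Hence there is no quantization to order $k+1$. In particular $[X_3]\neq0$.
\end{proof}

\section{Finite Determinacy}

We use the following case of the strong approximation theorem of Pfister and Popescu \cite{PP}; see also the survey \cite{Ro}.

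\begin{theorem}[\cite{PP}]\label{thm:PP}
Let $f_1,\dots,f_p\in\RR[[t,u_1,\dots,u_r]]$. There is an integer $N$ with the following property. If the system $f_i(t,u(t))=0$ has a solution modulo $t^N$ with $u(t)\in t\RR[[t]]^r$, then it has an exact solution in $t\RR[[t]]^r$.
\end{theorem}

\begin{theorem}\label{thm:finite}
If $\dim\cH^1<\infty$, there is an integer $N$ such that $(\cM,Q,\Pi)$ is quantizable if and only if it is quantizable to order $N$.
\end{theorem}

\begin{proof}
We follow Kuranishi's method. Identify $\gh$ with $\g[[t]]$, so that the lifts of $\Theta$ are the series $\Theta+a$ with $a\in t\g^1[[t]]$. Then
\[
R(\Theta+a)=d_\Pi a+G(a),
\]
where $G(a)$ is the sum of $\frac12\{a,a\}$ and of $t$ times an expression of degree at most two in $a$. Choose a decomposition $\g^1=d_\Pi\g^0\oplus K\oplus C$ in which the first two summands make up the cocycles. Choose a linear map $h:\g^2\to C$ with $hd_\Pi=\mathrm{id}$ on $C$.

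Let $u=(u_1,\dots,u_r)$ be linear coordinates on $K\cong\cH^1$, and write $u$ also for the general point of $K$. For $x$ with values in $C$, the equation $hR(\Theta+u+x)=0$ reads
\begin{equation}\label{eq:kur}
x=-hG(u+x).
\end{equation}
On series without constant term, the right side is a contraction for the $(t,u)$-adic topology. So \eqref{eq:kur} has a unique such solution $x(t,u)\in C[[t,u]]$. Put
\[
\kappa(t,u)=R\big(\Theta+u+x(t,u)\big)\in\g^2[[t,u]] .
\]
The series $\ell(\kappa)$, for all linear forms $\ell$ on $\g^2$, generate an ideal of the Noetherian ring $\RR[[t,u]]$. Choose generators $f_1,\dots,f_p$, and let $N$ be given by Theorem \ref{thm:PP}.

Suppose that $\Delta=\Theta+a$ is a quantization to order $N$. For $y\in\g^0$ and $j\geq1$, the automorphism $\exp[t^jy,-]_\hbar$ preserves this property and changes $a$ by $-t^jd_\Pi y$ modulo $t^{j+1}$. Applying such automorphisms successively, we may assume that $a=u(t)+x(t)$, with $u(t)\in tK[[t]]$ and $x(t)\in tC[[t]]$.

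Now $x(t)$ solves \eqref{eq:kur} modulo $t^N$. By the contraction property, $x(t)\equiv x(t,u(t))$ modulo $t^N$. Hence $\kappa(t,u(t))$, and with it each $f_i(t,u(t))$, vanishes modulo $t^N$. Theorem \ref{thm:PP} provides $\tilde u(t)$ on which all the $f_i$ vanish. Then $\kappa(t,\tilde u(t))=0$, so $\Theta+\tilde u(t)+x(t,\tilde u(t))$ is a quantization. The converse is clear.
\end{proof}

\section{$(-1)$-Shifted dg Poisson Manifolds and Flat Connections}

\subsection{The construction}

Let $B$ be a connected orientable manifold, and let $v$ be a closed one-form on $B$ with values in $\fsl_n=\fsl_n(\RR)$. Fix an odd integer $D>\dim B+2$. Let $\cM_v$ be the product of $T[1]B$ with a graded vector space having one coordinate $\xi$ of degree $D$ and coordinates $\eta_1,\dots,\eta_n$ of degree $3D$. Thus
\[
C^\infty(\cM_v)=\Omega(B)\otimes\Lambda(\xi,\eta_1,\dots,\eta_n).
\]
We identify $\psi\in\Omega(B;\RR^n)$ with the function $\sum_i\psi_i\eta_i$.

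For a traceless matrix $A$ of differential forms, let $X_A$ be the vector field that annihilates $\Omega(B)$ and $\xi$ and satisfies $X_A\eta_j=\sum_iA_{ij}\eta_i$. It acts on $\Omega(B;\RR^n)$ by $\psi\mapsto A\wedge\psi$. For a matrix of one-forms, comparison on generators gives
\begin{equation}\label{eq:curv}
(d+X_A)^2=X_{dA+A\wedge A}.
\end{equation}
Put $e=2\xi\p_\xi$, and define
\[
Q=d,\qquad \Pi=\Pi_2=e\odot X_v .
\]
The field $e$ commutes with $d$ and $X_v$. Moreover $[d,X_v]=X_{dv}=0$ and $e\odot e=0$. So $\cM_v$ is a $(-1)$-shifted dg Poisson manifold.

The coordinate Berezinian densities on $T[1]B$ glue to a global one. We use it, with the constant density in $\xi$ and $\eta$, to identify half-densities with functions. The fields $d$ and $X_A$ are divergence free, hence anti-self-adjoint. The operator $\epsilon=\cL_e=2\xi\p_\xi-1$ is anti-self-adjoint, commutes with them, and satisfies $\epsilon^2=1$.

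\begin{definition}
Let $2\leq m\leq\infty$. An $\fsl_n$-valued one-form $v$ is \emph{integrable modulo $s^m$} if there is a series $A(s)=sv+s^2A_2+\cdots$ of $\fsl_n$-valued one-forms with $dA+A\wedge A\equiv0\pmod{s^m}$. For $m=\infty$ the congruence means equality, and we say that $v$ is \emph{integrable}.
\end{definition}

Rescaling $s$ shows that real multiples of an integrable form are integrable. We shall also use that the traceless part $A^\circ$ of a flat $\mathfrak{gl}_n$-valued one-form $A$ is flat.

\subsection{Quantization of $\cM_v$}

\begin{theorem}\label{thm:flat}
The dg Poisson manifold $\cM_v$ is
\begin{enumerate}
\item quantizable to order $k$ if and only if $v$ is integrable modulo $s^{2k}$;
\item quantizable if and only if $v$ is integrable;
\item weakly quantizable if and only if $v$ is a sum of two integrable forms.
\end{enumerate}
\end{theorem}

A quantization may contain derivatives of any order along $B$. The next lemma shows that it still determines a flat connection.

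\begin{lemma}\label{lem:local}
Let $3\leq m\leq\infty$, and let $\nabla=\sum_{j\geq0}\hbar^j\nabla_j$ be a series of differential operators of degree one on $\Omega(B;\RR^n)$. Suppose that $\nabla_0=d+w$ for a scalar one-form $w$, and that
\[
\nabla^2\equiv\hbar^{m-1}\beta\pmod{\hbar^m}
\]
for a scalar two-form $\beta$. (For $m=\infty$, suppose that $\nabla^2=0$.) Then $w$ is closed. Write $w=df$ locally and set
\[
\theta(\nabla_1)=e^f\,\nabla_1(e^{-f}\mathbf 1),
\]
where $\nabla_1$ acts on the columns of the matrix. Then $\theta(\nabla_1)$ is globally defined, and $\theta(\nabla_1)^\circ$ is integrable modulo $s^m$.
\end{lemma}

\begin{proof}
From $\nabla_0^2=0$ we get $dw=0$. The form $\theta(\nabla_1)$ does not change when a constant is added to $f$, so it is global. From $[\nabla,\nabla^2]=0$ we get $d\beta=0$.

Work modulo $\hbar^m$ on a ball in $B$. Write $\beta=d\gamma$ and put $\nabla'=\nabla-\hbar^{m-1}\gamma$. (For $m=\infty$ put $\nabla'=\nabla$.) Then $\nabla'^2=0$. We construct a matrix of functions $\Psi=\sum\hbar^j\Psi_j$ with $\nabla'\Psi=0$ and $\Psi_0=e^{-f}\mathbf 1$. At each step we must solve
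\[
\nabla_0\Psi_j=-\sum_{i\geq1}\nabla'_i\Psi_{j-i}.
\]
The right side is $\nabla_0$-closed because $\nabla'^2=0$, so the Poincar\'e lemma gives a solution. By induction on the power of $\hbar$, every solution of $\nabla'\psi=0$ on a connected open subset is $\Psi$ times a constant vector.

The form $A=-d\Psi\,\Psi^{-1}$ is flat, and by the last remark it depends only on $\nabla'$. Replacing $\gamma$ by $\gamma+dg$ replaces $\Psi$ by $(1+\hbar^{m-1}g)\Psi$, which changes $A$ by a scalar form. The traceless parts $A^\circ$ therefore glue to a global form, which is flat modulo $\hbar^m$.

Finally $A_0=w$, so $A_0^\circ=0$. Comparing the coefficients of $\hbar$ in $(d+A)\Psi=0$ and $\nabla'\Psi=0$ gives $A_1\Psi_0=\nabla_1\Psi_0$. Thus $A_1=\theta(\nabla_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
\emph{Sufficiency.} Given $A(s)=\sum_{j\geq1}s^jA_j$ with $A_1=v$, set
\[
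\Delta=\hbar d+\sum_{j\geq1}\hbar^{j+1}\epsilon^jX_{A_j}.
\]
The operator $\epsilon^jX_{A_j}$ has order at most $1$ for even $j$ and at most $2$ for odd $j$. Taking its adjoint multiplies it by $(-1)^{j+1}$. Hence $\Delta$ is a lift of $Q+\Pi_2$. Write $dA+A\wedge A=\sum s^jF_j$. By \eqref{eq:curv},
\[
\Delta^2=\sum_j\hbar^{j+2}\epsilon^jX_{F_j}.
\]
If $F_j=0$ for $j<2k$, the same count of orders and signs shows that $\Delta^2\in\hbar^{2k+1}\gh$. If all $F_j$ vanish, then $\Delta^2=0$. This proves sufficiency in (1) and (2).

For (3), let $v=v_++v_-$, with flat series $A_\pm(s)=sv_\pm+\cdots$. Put $p_\pm=(1\pm\epsilon)/2$ and
\[
\Delta=\hbar\big(d+p_+X_{A_+(2\hbar)}+p_-X_{A_-(-2\hbar)}\big).
\]
By \eqref{eq:curv}, $\Delta$ squares to zero on both eigenspaces of $\epsilon$. All its coefficients have order at most $2$, and $\Delta_2=\epsilon X_v+X_{v_+-v_-}$. So it is a weak quantization.

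\emph{Necessity.} The degree of a monomial in $C^\infty(\cM_v)$ determines how many factors $\xi$ and $\eta$ it contains. By the choice of $D$, functions of degree $1$ or $2$ are forms on $B$, and every operator of degree one preserves the subspaces
\[
V_-=\Omega(B;\RR^n),\qquad V_+=V_-\,\xi .
\]
On these, $\epsilon$ equals $-1$ and $+1$ respectively. We identify both with $\Omega(B;\RR^n)$.

For $k=1$ both conditions in (1) always hold. Let $\Delta$ be a quantization to order $k$, where $2\leq k\leq\infty$. Then $\Delta_1=d$, and $\Delta_2=\epsilon X_v+w'$ for a scalar one-form $w'$. For finite $k$, the coefficient of $\hbar^{2k+1}$ in $\Delta^2$ is a function of degree two, that is, a scalar two-form. So Lemma \ref{lem:local} applies to $\nabla=\hbar^{-1}\Delta$ on $V_+$, with $m=2k$. Since $\theta(\nabla_1)=v+w'\mathbf 1$, the form $v$ is integrable modulo $s^{2k}$. This proves (1) and (2).

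Now let $\Delta$ be a weak quantization. Then $\Delta_1=d+w$ for a scalar one-form $w$, and $\Delta_2=\epsilon X_v+L$, where $L$ is the sum of a vector field and a function. That vector field sends $\xi$ to a function of degree $D+1$, which must be $w'\xi$ for a one-form $w'$. Hence
\[
L(\psi\xi)=(L\psi+w'\wedge\psi)\,\xi,\qquad \psi\in V_- .
\]
Apply Lemma \ref{lem:local} to $\hbar^{-1}\Delta$ on $V_+$ and on $V_-$, with $m=\infty$. It shows that $v+\theta(L)^\circ$ and $-v+\theta(L)^\circ$ are both integrable. Their difference is $2v$, which proves (3).
\end{proof}

\subsection{Representations of countable groups}

Let $\Gamma=\pi_1(B)$ act on the universal cover $\tilde B$. Let $\bar v:\Gamma\to(\fsl_n,+)$ be the period homomorphism, $\bar v(\gamma)=\int_x^{\gamma x}v$. The following correspondence is standard (compare \cite{GM}), and we include its proof.

\begin{lemma}\label{lem:hol}
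Let $2\leq m\leq\infty$. The form $v$ is integrable modulo $s^m$ if and only if there is a homomorphism $\rho:\Gamma\to GL_n(\RR[[s]]/s^m)$ with $\rho\equiv1+s\bar v\pmod{s^2}$.
\end{lemma}

\begin{proof}
Given $A$, solve $d\Psi=-A\Psi$ on $\tilde B$ order by order, with $\Psi\equiv1\pmod s$. The rule $\Psi(\gamma x)=\Psi(x)\rho(\gamma)^{-1}$ defines the required $\rho$.

Conversely, choose a smooth function $\chi$ on $\tilde B$ whose translates form a locally finite partition of unity. Set $\Psi(x)=\sum_\gamma\chi(\gamma x)\rho(\gamma)$. Then $\Psi\equiv1\pmod s$ and $\Psi(\gamma x)=\Psi(x)\rho(\gamma)^{-1}$. So $A=-d\Psi\,\Psi^{-1}$ descends to a flat form on $B$. Its coefficient $A_1$ has the periods $\bar v$, and hence $A_1=v+dg$ for a matrix function $g$. Replacing $\Psi$ by $(1+sg)\Psi$ makes $A_1=v$. Now take the traceless part.
\end{proof}

Every countable group is the fundamental group of a connected open subset of $\RR^5$. Every finitely presented group is that of a closed orientable four-manifold. By de Rham's theorem, every homomorphism $\Gamma\to(\fsl_n,+)$ is the period homomorphism of a closed form. We may therefore prescribe $\Gamma$ and $\bar v$ freely.

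Write $(g,h)=ghg^{-1}h^{-1}$. For $i,j\geq1$ we shall repeatedly use
\begin{equation}\label{eq:comm}
\big(1+s^iG+\cdots,\ 1+s^jH+\cdots\big)=1+s^{i+j}[G,H]+\cdots ,
\end{equation}
where the dots stand for higher powers of $s$.

\begin{theorem}\label{thm:orders}
Let $k\geq1$ and $r\in\{2,3\}$. Let $B$ be a closed orientable four-manifold whose fundamental group $\Gamma$ is free nilpotent of class $2k-1$ on $r$ generators. Let $\bar v$ send the generators to linearly independent elements of $\fsl_2$. Then $\cM_v$ is quantizable to order $k$ but not to order $k+1$. It is weakly quantizable for $r=2$, and it is not for $r=3$.
\end{theorem}

\begin{proof}
By \eqref{eq:comm}, the group of matrices over $\RR[s]/s^{2k}$ that are congruent to $1$ modulo $s$ is nilpotent of class at most $2k-1$. So sending each generator $g$ to $1+s\bar v(g)$ defines a representation modulo $s^{2k}$. By Lemma \ref{lem:hol} and Theorem \ref{thm:flat}, $\cM_v$ is quantizable to order $k$.

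Suppose that an $\fsl_2$-valued form $u$ is integrable modulo $s^{2k+1}$. Commutators of length $2k$ are trivial in $\Gamma$. By \eqref{eq:comm}, the periods of $u$ then generate a nilpotent subalgebra of $\fsl_2$. Such a subalgebra has dimension at most one, since the centralizer of a non-zero element of $\fsl_2$ is a line.

The periods of $v$ span a space of dimension $r\geq2$, so $\cM_v$ is not quantizable to order $k+1$. For $r=3$ the same bound shows that $v$ is not a sum of two integrable forms. For $r=2$, up to an exact form, $v=v_1G_1+v_2G_2$ with closed scalar forms $v_i$ and constant matrices $G_i$. Each $sv_iG_i$ is flat. By Lemma \ref{lem:hol}, adding an exact form to one summand preserves its integrability. Theorem \ref{thm:flat}(3) completes the proof.
\end{proof}

\begin{remark}
These examples have finite dimensional Poisson cohomology. Indeed, the tangent complex of $(T[1]B,d)$ is contractible, and $\xi,\eta_i$ are odd. So the cohomology of $\{Q,-\}$ on $\g$ is the tensor product of $H_{\mathrm{dR}}(B)$ with a finite dimensional space. The weight filtration is complete, so $\cH^\bullet$ is finite dimensional too. Thus the integer $N$ of Theorem \ref{thm:finite} cannot be bounded in terms of $\dim\cM$.
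\end{remark}

For the last example we encode the real equations $\lambda_j^2-\lambda_{j+1}^2=1$, $j\geq0$. Any finite number of them have a common solution, but the whole system has none. Iterated commutators postpone the $j$-th equation to a high order.

Take generators $a,b,y_0,y_1,\dots$, and define the words
\[
q_j=(y_j,(b,y_j)),\qquad z=(a,(b,(b,(b,a)))),\qquad r_j=q_j\,q_{j+1}^{-1}z^{-1}.
\]
Let $r_j'=(b,(b,\dots,(b,r_j)\dots))$, with $j$ copies of $b$. Let $\Gamma$ be the group with the relations
\[
(a,y_j)=1,\qquad r_j'=1\qquad(j\geq0).
\]
All relators lie in the commutator subgroup. So we can define $\bar v:\Gamma\to\fsl_3$ by
\[
\bar v(a)=J=E_{12}+E_{23},\qquad \bar v(b)=C=\tfrac13\operatorname{diag}(1,1,-2),\qquad \bar v(y_j)=0 ,
\]
where the $E_{ij}$ are the matrix units. Note that $[C,E_{12}]=0$, $[C,E_{23}]=E_{23}$ and $[C,E_{13}]=E_{13}$.

\begin{theorem}\label{thm:phantom}
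For this choice of $\Gamma$ and $\bar v$, the dg Poisson manifold $\cM_v$ is quantizable to every order but is not quantizable.
\end{theorem}

\begin{proof}
We use Theorem \ref{thm:flat} and Lemma \ref{lem:hol}. Fix a finite $m\geq2$, put $\mu_j=\sqrt{\max(m-j,0)}$, and set
\[
\rho(a)=\exp(sJ),\qquad \rho(b)=\exp(sC),\qquad \rho(y_j)=\exp\big(\mu_j\,s(e^s-1)J\big).
\]
Then $\rho(a)$ commutes with each $\rho(y_j)$. For upper unitriangular matrices $g$ and $h$ we have
\[
(g,h)=1+(g_{12}h_{23}-g_{23}h_{12})E_{13}.
\]
Moreover $(\rho(b),g)$ is upper unitriangular, with $12$-entry $0$ and $23$-entry $(e^s-1)g_{23}$. It follows that
\[
\rho(q_j)=1+\mu_j^2s^2(e^s-1)^3E_{13},\qquad \rho(z)=1+s^2(e^s-1)^3E_{13}.
\]
For $j<m$ this gives $\rho(r_j)=1$, and hence $\rho(r_j')=1$. For $j\geq m$ we have $\rho(r_j')\equiv1\pmod{s^m}$ by \eqref{eq:comm}. So $\rho$ is a representation modulo $s^m$. As $m$ is arbitrary, $\cM_v$ is quantizable to every order.

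Suppose now that $\rho:\Gamma\to GL_3(\RR[[s]])$ is a homomorphism with $\rho\equiv1+s\bar v\pmod{s^2}$. Write $\rho(y_j)=1+s^2Y_j+\cdots$. The relation $(a,y_j)=1$ gives $[J,Y_j]=0$. Thus $Y_j$ is a real polynomial in $J$; let $\lambda_j$ be its coefficient of $J$. Then
\[
[Y_j,[C,Y_j]]=\lambda_j^2E_{13},\qquad [J,[C,[C,[C,J]]]]=E_{13}.
\]
By \eqref{eq:comm},
\[
\rho(r_j')=1+s^{5+j}\big(\lambda_j^2-\lambda_{j+1}^2-1\big)E_{13}+\cdots .
\]
The relations $r_j'=1$ therefore force $\lambda_j^2=\lambda_0^2-j$ for all $j$. This is impossible for real numbers.
\end{proof}

\begin{remark}
The last argument uses the ordering of $\RR$. With complex coefficients, the choice $\mu_j=\sqrt{-j}$ gives a quantization of the same example. We do not know whether an example as in Theorem \ref{thm:phantom} exists over $\mathbb C$. Nor do we know whether tameness can be dropped from Theorem \ref{thm:main}.
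\end{remark}

\end{document}
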